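\documentclass[10pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\bd}{\mathbf d}
\newcommand{\bc}{\mathbf c}
\newcommand{\bp}{\mathbf p}
\newcommand{\be}{\mathbf e}
\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\mathcal T}
\newcommand{\dd}{\,\mathrm d}

\title{Higher Concavity of Normalized Generalized Br\'ezin--Gross--Witten Correlators and the Threshold for Monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yang and Zhang proved that the normalized generalized BGW correlators $C_h$ have negative second differences in the directions $e_i-e_j$. We determine the sign of the differences of every order, for every $h$. In particular, all differences of even order are negative. We also show that concavity fails in every other direction. As an application, we find the range of $h$ in which $C_h$ is increasing in the colexicographic order on partitions of a large integer $s$: there is a sharp threshold at $h\sim 5\pi\sqrt{s/24}$. We also obtain uniform asymptotics for $h=O(\sqrt s)$, and prove an upper bound and a subleading asymptotic formula predicted by Guo--Norbury--Yang--Zagier.
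\end{abstract}

\section{Introduction}
\subsection{Background}
The Br\'ezin--Gross--Witten (BGW) model \cite{BG,GW} gives a tau-function of the KdV hierarchy whose correlators are intersection numbers with the Theta class \cite{Nor,CGG}. Its deformation by a parameter $N$ is due to Mironov--Morozov--Semenoff \cite{MMS}. The deformed correlators are polynomials in $-N^2$. Alexandrov--Norbury \cite{AN} identified the coefficient of $(-N^2)^h$ with a spin intersection number $\langle\tau_{d_1}\cdots\tau_{d_n}\rangle^{\Omega,h}_g$, where $g=|\bd|+1-h$ and $|\bd|=\sum d_i$. Following \cite{GNYZ,YZ}, we put $\chi(\bd)=2|\bd|+n$ and
\[
C_h(\bd)=\frac{2^{2|\bd|+1}\prod_i(2d_i+1)!!}{(\chi(\bd)-1)!}\,
\langle\tau_{d_1}\cdots\tau_{d_n}\rangle^{\Omega,h}_g,\qquad 0\le h\le|\bd|+1 .
\]

Guo--Norbury--Yang--Zagier \cite{GNYZ} showed that $C_0(\bd)=1/\pi+O(1/g)$ uniformly in $\bd$; the case of fixed $n$ is in \cite{EGGGL}. They conjectured that $C_0$ is increasing in the colexicographic order on partitions of a given size. Yang--Zhang \cite{YZ} recently proved that
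\begin{equation}\label{eq:YZ}
C_h(\bd+e_i-e_j)+C_h(\bd-e_i+e_j)<2C_h(\bd)
\end{equation}
for all $h$, and used their formula for this second difference to prove the conjecture. For log-concavity and balancing results on tautological intersection numbers, obtained by geometric methods, see \cite{Sch,LX}.

In this paper we ask whether \eqref{eq:YZ} extends to higher orders or to other directions, and for which $h>0$ the monotonicity survives.

\subsection{Main results and organization}
Write $\Delta\varphi(x)=\varphi(x+1)-\varphi(x)$. The case $r=2$ of our main theorem is \eqref{eq:YZ}.

\begin{theorem}\label{thm:A}
\textup{(1)} Let $\bc$ be a possibly empty tuple of nonnegative integers, let $m\ge1$ and $0\le h\le m+|\bc|+1$, and put $\varphi(x)=C_h(x,m-x,\bc)$. For $r\ge1$ and $0\le x\le m-r$,
\[
\Delta^r\varphi(x)<0\quad\text{if $r$ is even},\qquad
\operatorname{sgn}\Delta^r\varphi(x)=\operatorname{sgn}(m-r-2x)\quad\text{if $r$ is odd}.
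\]
\textup{(2)} Let $v\in\mathbb Z^n$ have sum zero. The inequality $C_h(\bd+v)+C_h(\bd-v)\le2C_h(\bd)$ holds for all $h$ and all $\bd$ with $\bd\pm v\in\mathbb Z_{\ge0}^n$ if and only if $v$ is a multiple of some $e_i-e_j$.
\end{theorem}

Let $\mathcal P_s^+$ be the set of partitions of $s$ into positive parts. The colexicographic order $\prec$ compares two partitions first by length, and then lexicographically after their parts are arranged increasingly.

\begin{theorem}\label{thm:B}
Let $c_*=5\pi/\sqrt{24}=3.206\ldots$ and $\varepsilon>0$. For all sufficiently large $s$ the following hold.

\textup{(1)} If $0\le h\le(c_*-\varepsilon)\sqrt s$, then $C_h$ is strictly increasing on $(\mathcal P_s^+,\prec)$.

\textup{(2)} If $(c_*+\varepsilon)\sqrt s\le h\le s+1$, then there are $\bd\prec\bd'$ in $\mathcal P_s^+$ with $C_h(\bd)>C_h(\bd')$.
\end{theorem}

This theorem is asymptotic. We do not make the lower bound on $s$ explicit, so for $h=0$ and small $s$ one still needs \cite{YZ}. The proof uses the first part of the next result. Put
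\[
E_h=\frac{\pi^{2h-1}}{(2h)!},\qquad
\gamma(x)=\frac{\Gamma(\frac x2+1)^2}{\pi\,\Gamma(\frac{x+1}2)\Gamma(\frac{x+3}2)} .
\]

\begin{theorem}\label{thm:C}
Let $\bd=(d_1,\dots,d_n)$ have positive entries, and let $\chi=\chi(\bd)$.

\textup{(1)} We have $C_h(\bd)\le E_h$ for all $h$. For every $A>0$, uniformly in $\bd$ and in $h\le A\sqrt\chi$,
\[
C_h(\bd)=(1+o(1))\,E_h\exp\Big(-\frac{8h^2}{\pi^2\chi}\Big),\qquad\chi\to\infty .
\]
\textup{(2)} Let $\mu=\min_i d_i$ and $\Sigma(\bd)=\frac1{\chi+1}\sum_{\emptyset\ne I\subsetneq\{1,\dots,n\}}\binom{\chi}{\chi(\bd_I)}^{-1}$, where $\bd_I=(d_i)_{i\in I}$. Then
\[
\pi\,C_0(\mu)^2\,\Sigma(\bd)\le1-\frac{C_0(\bd)}{\gamma(\chi)}\le\frac1\pi\,\Sigma(\bd).
\]
\end{theorem}

Part (2) gives $C_0(\bd)<\gamma(\chi)$ for $n\ge2$, as observed in \cite[\S1]{GNYZ}. Since $C_0(\mu)\to1/\pi$, it also gives $1-C_0(\bd)/\gamma(\chi)\sim\Sigma(\bd)/\pi$ as $\mu\to\infty$, uniformly in $n\ge2$. For $n$ equal entries $d$, with $n\ge2$ fixed, Stirling's formula turns this into the formula conjectured there:
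\[
1-\frac{C_0(d^n)}{\gamma(n(2d+1))}\sim2^{-\delta_{n,2}}\sqrt{\frac{4(n-1)}{\pi nd}}\,\Big(\frac{(n-1)^{n-1}}{n^n}\Big)^{2d+1},\qquad d\to\infty .
\]

From \cite{YZ} we take the idea of studying two-point functions at arbitrary times, the auxiliary partition $\bd''$ of \S\ref{sec:mono}, and the products $\cT_{\bc}$ of \S\ref{sec:bounds}. The new ingredient in Theorem~\ref{thm:A} is a cone of power series preserved by the difference of two Lenard operators.

In \S\ref{sec:pre} we fix notation and derive two identities from the KdV hierarchy. Theorems \ref{thm:A}, \ref{thm:C} and \ref{thm:B} are proved in \S\ref{sec:conc}, \S\ref{sec:bounds} and \S\ref{sec:mono}, respectively.

\section{Preliminaries}\label{sec:pre}
\subsection{Partitions and the generalized BGW model}
We use \emph{partition} for any finite tuple of nonnegative integers, considered up to order, and call it \emph{positive} if it has no zero entry. Commas denote concatenation, and $a^n$ denotes $n$ copies of $a$. A sum over $I\sqcup J$ runs over ordered splittings of the index set of the partition concerned.

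Put $q=-N^2$ and $b=q+\frac14$. Let $F$ be the logarithm of the generalized BGW tau-function at $\hbar=1$. Write $\partial_k=\partial/\partial t_{2k+1}$, $D=\partial_0$, $\partial_{\bd}=\prod_i\partial_{d_i}$ and $B(\bd)=\partial_{\bd}F|_{\mathbf t=0}$. Then
\[
C(\bd):=\sum_hC_h(\bd)q^h=\frac{2^{2|\bd|+1}}{(\chi(\bd)-1)!}\,B(\bd).
\]
The Virasoro constraints \cite{Alex} (see \cite[\S3.1]{YZ}) state that $B(0)=b/2$ and, for $(m,\bd)\ne(0)$,
\[
B(m,\bd)=\sum_k(2d_k+1)B(\bd+me_k)+\frac12\sum_{i+j=m-1}\Big(B(i,j,\bd)+\sum_{I\sqcup J}B(i,\bd_I)B(j,\bd_J)\Big).
\]
By induction on $\chi$, $B(\bd)$ is a polynomial in $b$ with nonnegative coefficients and of degree exactly $|\bd|+1$. The case $m=0$ gives, for nonempty $\bd$,
\begin{equation}\label{eq:string}
B(0,\bd)=\chi(\bd)B(\bd),\qquad C(0,\bd)=C(\bd),\qquad
\partial_{\bd}F\big|_{t_3=t_5=\dots=0}=B(\bd)\,y^{-\chi(\bd)},
\end{equation}
where $y=1-t_1$.

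\subsection{The KdV hierarchy}
Let $R_0=1$, $R_k=D\partial_{k-1}F$ for $k\ge1$, and $u=2R_1$. We use the following standard facts about KdV tau-functions \cite{Dic,BDY}. The wave function $\psi(z)$ satisfies $\psi(z)\psi(-z)=\sum_kR_kz^{-2k}$ and
\[
\partial_k\psi=A_kD\psi-\tfrac12(DA_k)\psi,\qquad A_k=\sum_{i\le k}R_iz^{2k-2i},
\]
and the $R_k$ satisfy the Lenard recursion
\begin{equation}\label{eq:lenard}
DR_{k+1}=\tfrac14D^3R_k+uDR_k+\tfrac12(Du)R_k .
\end{equation}
The first two facts give $\partial_kR_l=\sum_{i=0}^k(R_iDR_{k+l-i}-R_{k+l-i}DR_i)$. Hence
\begin{equation}\label{eq:wronski}
\partial_jR_l-\partial_{j-1}R_{l+1}=R_jDR_l-R_lDR_j,\qquad j,l\ge1 .
\end{equation}

For $j,l\ge1$, a partition $\bc$ and a splitting $I\sqcup J$, we use throughout the notation
\[
\alpha=2j+\chi(\bc_I),\qquad\beta=2l+\chi(\bc_J),\qquad X=\alpha+\beta,\qquad
\cB(\alpha,\beta)=\int_0^1t^{\alpha-1}(1-t)^{\beta-1}\dd t .
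\]

\begin{lemma}
We have
\begin{equation}\label{eq:T}
C(j,l-1,\bc)-C(j-1,l,\bc)=2\sum_{I\sqcup J}\frac{\beta-\alpha}X\,\cB(\alpha,\beta)\,C(j-1,\bc_I)\,C(l-1,\bc_J),
\end{equation}
and, with $j=1$,
\begin{equation}\label{eq:L}
C(l,\bc)-C(l-1,\bc)=2\sum_{I\sqcup J}\frac{2\beta+\alpha}X\,\cB(\alpha,\beta)\,C(0,\bc_I)\,C(l-1,\bc_J).
\end{equation}
\end{lemma}
\begin{proof}
Apply $\partial_{\bc}$ to \eqref{eq:wronski}, and to \eqref{eq:lenard} with $k=l$, and put $\mathbf t=0$. By \eqref{eq:string}, $D$ multiplies $\partial_{\bc_I}R_j$ by $\alpha$ and $\partial_{\bc_J}R_l$ by $\beta$. Now substitute $B(0,\bd)=2^{-2|\bd|-1}\chi(\bd)!\,C(\bd)$.
\end{proof}

The term $I=\emptyset$ of \eqref{eq:L} is explicit, because $C(0)=b$. Denoting the sum of the other terms by $\rho(l,\bc)$, we have
\begin{equation}\label{eq:rho}
C(l,\bc)=\Big(1+\frac{4b}{X(X-2)}\Big)C(l-1,\bc)+\rho(l,\bc),\qquad X=\chi(l-1,\bc)+3 .
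\end{equation}

\section{Higher concavity of the generalized BGW correlators}\label{sec:conc}
\subsection{An invariant cone}
\begin{lemma}\label{lem:coef}
Let $\lambda>1$, and let $p,n\ge0$ be integers with $n-p$ odd. Then the coefficient of $w^n$ in $(1+w)^p\big(1-\frac1{\lambda+w}\big)$ is positive.
\end{lemma}
\begin{proof}
Put $a_i=\binom pi\lambda^i$ and $U=\sum_{i\le n}(-1)^{n-i}a_i$. The coefficient equals $\lambda^{-n}(a_n-U/\lambda)$. Since $n-p$ is odd,
\[
\sum_{i\ge0}(-1)^{n-i}a_i=-(\lambda-1)^p<0 .
\]
If $n>p$, this sum is $U$, and we are done. If $n<p$, it suffices to show $U\le a_n$. This is clear if $a_0\le\dots\le a_n$. Otherwise $a_n\ge a_{n+1}\ge\cdots$, because $(a_i)$ is unimodal. Then
\[
U=-(\lambda-1)^p+a_{n+1}-a_{n+2}+\cdots\le a_{n+1}\le a_n .\qedhere
\]
\end{proof}

For $\epsilon=\pm1$, let $\mathcal G_\epsilon$ be the set of functions $G$ on $(0,\infty)^2$ with the following property. For every $\sigma>0$, the function $g_\sigma(z)=G(\frac{\sigma+z}2,\frac{\sigma-z}2)$ is given on $|z|<\sigma$ by a power series with nonnegative coefficients, and $g_\sigma(-z)=\epsilon g_\sigma(z)$. For $a>0$ define
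\begin{align*}
(T_*G)(\alpha,\beta)&=\tfrac{\alpha(\alpha+1)}4\,G(\alpha+2,\beta)-\tfrac{\beta(\beta+1)}4\,G(\alpha,\beta+2),\\
(T_aG)(\alpha,\beta)&=\Big(1-\frac a{2(\alpha+a)}\Big)G(\alpha+a,\beta)-\Big(1-\frac a{2(\beta+a)}\Big)G(\alpha,\beta+a).
\end{align*}

\begin{lemma}\label{lem:cone}
The operators $T_*$ and $T_a$ map $\mathcal G_\epsilon$ into $\mathcal G_{-\epsilon}$. If no $g_\sigma$ is identically zero, then all the coefficients of parity $-\epsilon$ in the series of $T_aG$ are positive.
\end{lemma}
\begin{proof}
On the line $\alpha+\beta=\sigma$, with $z=\alpha-\beta$, both $T_*G$ and $T_aG$ have the form $V(z)-\epsilon V(-z)$. This is twice the part of $V$ of parity $-\epsilon$. For $T_*$,
\[
V(z)=\tfrac1{16}(\sigma+z)(\sigma+z+2)\,g_{\sigma+2}(z+2),
\]
which has nonnegative coefficients. For $T_a$, write $g_{\sigma+a}(z)=\sum_p g_pz^p$, $z=aw$ and $\lambda=2+\sigma/a$. Then
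\[
V(z)=\Big(1-\frac a{\sigma+2a+z}\Big)g_{\sigma+a}(z+a)=\sum_pg_pa^p(1+w)^p\Big(1-\frac1{\lambda+w}\Big).
\]
The expansion in $w$ converges absolutely for $|z|<\sigma$, and Lemma~\ref{lem:coef} applies to each term.
\end{proof}

\subsection{Differences of all orders}
\begin{proof}[Proof of Theorem~\ref{thm:A}(1)]
Let $\mathcal K=\mathbb R[b][[t_3,t_5,\dots]]$, and let $\mathcal K_+$ consist of its elements with nonnegative coefficients. By \eqref{eq:string}, each $R_k$ with $k\ge1$ is a series in $y^{-2},y^{-3},\dots$ with coefficients in $\mathcal K_+$. Each monomial in $t_3,t_5,\dots$ occurs with only one power of $y$, so the sums below are well defined. Write $u=\sum_{a\ge2}u_ay^{-a}$, and note that $u_2=b$.

Since $Dy^{-\alpha}=\alpha y^{-\alpha-1}$, equation \eqref{eq:lenard} says that $R_{k+1}=\Lambda R_k$, where $\Lambda$ is the $\mathcal K$-linear operator
\[
\Lambda y^{-\alpha}=\frac{\alpha(\alpha+1)}4\,y^{-\alpha-2}+\sum_{a\ge2}u_a\Big(1-\frac a{2(\alpha+a)}\Big)y^{-\alpha-a}.
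\]
Define $\mathcal K$-bilinear maps by
\[
W_0(f,g)=gDf-fDg,\qquad W_{r+1}(f,g)=W_r(\Lambda f,g)-W_r(f,\Lambda g).
\]
Let $\Phi(x)=D\partial_x\partial_{m-x}F$. By \eqref{eq:wronski}, $\Delta\Phi(x)=-W_0(R_{x+1},R_{m-x})$. Induction on $r$ gives
\begin{equation}\label{eq:diff}
\Delta^{r+1}\Phi(x)=-W_r(R_{x+1},R_{m-x-r}),\qquad0\le x\le m-r-1 .
\end{equation}

Put $G_0(\alpha,\beta)=\alpha-\beta$, which lies in $\mathcal G_{-1}$, and put $u_*=1$. From the formula for $\Lambda$,
\[
W_r(y^{-\alpha},y^{-\beta})=\sum_{a_1,\dots,a_r\in\{*,2,3,\dots\}}u_{a_1}\cdots u_{a_r}\,(T_{a_1}\cdots T_{a_r}G_0)(\alpha,\beta)\;y^{-\alpha-\beta-1-a_1-\dots-a_r},
\]
where $*$ counts as $2$ in the exponent. Let $r$ be odd. By Lemma~\ref{lem:cone}, each $T_{a_1}\cdots T_{a_r}G_0$ lies in $\mathcal G_{1}$, so it is nonnegative. Moreover $T_2^rG_0$ is strictly positive, since its series have positive constant terms.

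Therefore $\partial_{\bc}W_r(R_{x+1},R_{m-x-r})|_{\mathbf t=0}$ is a polynomial in $b$ with nonnegative coefficients. One of its summands is a positive multiple of $b^rB(0,x,\bc)B(0,m-x-r-1)$, which has degree $m+|\bc|+1$. As $b=q+\frac14$, the coefficient of $q^h$ is positive for every $0\le h\le m+|\bc|+1$. Also $\partial_{\bc}\Phi(x)|_{\mathbf t=0}$ equals $C(x,m-x,\bc)$ times a positive number independent of $x$. So \eqref{eq:diff} proves the claim for even orders.

For odd $r$, the function $\Delta^r\varphi$ is strictly decreasing, by the even case. It changes sign under $x\mapsto m-r-x$, because $\varphi(m-x)=\varphi(x)$. This determines its sign.
\end{proof}

\subsection{Genus zero and other directions}
The top coefficient of $C(\bd)$ is a product (cf.\ \cite{Alex,XZ}). For $\bd$ of size $s$ and length $n$,
\begin{equation}\label{eq:g0}
C_{s+1}(\bd)=\kappa_{s,n}\prod_if(d_i),\qquad f(d)=\frac{(2d+1)!!}{(2d)!!}=\frac{\Gamma(d+\frac32)}{\Gamma(\frac32)\Gamma(d+1)},\qquad\kappa_{s,n}>0 .
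\end{equation}
To see this, keep only the top power of $b$ in every correlator. The term $D^3R_k$ then disappears from \eqref{eq:lenard}, so $R_k=\frac{(2k-1)!!}{(2k)!!}u^k$ and $\partial_ku=f(k)u^kDu$. Thus $\partial_{\bd}u=\prod_if(d_i)\cdot D^{n-1}(u^sDu)$, which gives \eqref{eq:g0}. For example, $f(3)^3>f(1)^3f(6)$, so $C_{10}(3,3,3)>C_{10}(1,1,1,6)$ although $(3,3,3)\prec(1,1,1,6)$.

\begin{proof}[Proof of Theorem~\ref{thm:A}(2)]
For multiples of $e_i-e_j$, use part (1). Any other $v$ has two nonzero entries of the same sign, and we may assume that $v_1=p>0$ and $v_2=p'>0$. Take $h=|\bd|+1$ and let $d_3,\dots,d_n\to\infty$, so that $f(d_i\pm v_i)/f(d_i)\to1$ for $i\ge3$. By \eqref{eq:g0}, it suffices to find integers $a,a'$ such that $g(\tau)=f(a+p\tau)f(a'+p'\tau)$ is strictly convex for large $\tau$.

Put $x=a+p\tau+\frac34$, $x'=a'+p'\tau+\frac34$ and $\delta=px'-p'x$. The number $\delta$ does not depend on $\tau$. Stirling's series gives $\log f(x-\frac34)=\text{const}+\frac12\log x+\frac1{64x^2}+O(x^{-4})$, and may be differentiated termwise. Hence
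\[
\frac{g''(\tau)}{g(\tau)}=\frac{p^2+p'^2-8\delta^2+o(1)}{32\,x^2x'^2},\qquad\tau\to\infty .
\]
If $p=p'$, take $a=a'$, so that $\delta=0$. Otherwise let $k=\gcd(p,p')$ and choose $a,a'$ with $|\delta|\le k/2$. Then $8\delta^2\le2k^2<p^2+p'^2$.
\end{proof}

\section{Bounds and uniform asymptotics}\label{sec:bounds}
Inequalities between series in $q$ are understood coefficientwise, and $[f]_i$ is the coefficient of $q^i$. We shall often use the following remark. Suppose that $f,Q\ge0$ and $[f]_{i-1}\le r[f]_i$ for $1\le i\le h$. Then
\begin{equation}\label{eq:conv}
[Qf]_{i-1}\le r[Qf]_i\quad(1\le i\le h),\qquad[Qf]_i\le Q(r)[f]_i\quad(0\le i\le h).
\end{equation}

\subsection{Coefficientwise bounds}
Put $P_m=C(m)$ and $E=\sum_hE_hq^h=\cosh(\pi\sqrt q)/\pi$. Equation \eqref{eq:rho} with $\bc=\emptyset$ recovers the one-point formula of \cite{BR,DYZ}:
\[
P_m=b\prod_{i=1}^m\Big(1+\frac b{i(i+1)}\Big)=P_m(0)\prod_{i=0}^m\Big(1+\frac q{(i+\frac12)^2}\Big).
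\]
By Wallis' formula, $P_m(0)$ increases from $1/4$ to $1/\pi$. So $P_m$ increases to $E$. Let $r_i=E_{i-1}/E_i=2i(2i-1)/\pi^2\le i^2$. We claim that
\begin{equation}\label{eq:ratio}
[P_m]_{i-1}\ge r_i[P_m]_i\quad(i\ge1),\qquad[P_m]_{i-1}\le4i^2[P_m]_i\quad(1\le i\le m/2).
\end{equation}
The coefficients of $P_m$ are log-concave, so $[P_m]_{i-1}/[P_m]_i$ decreases with $m$. Its limit is $r_i$, which proves the first inequality. For the second, the elementary symmetric functions $e_i$ of the numbers $(a+\frac12)^{-2}$, $0\le a\le m$, satisfy
\[
ie_i\ge e_{i-1}\sum_{a=i-1}^{2i-1}(a+\tfrac12)^{-2}\ge\frac{e_{i-1}}{4i}.
\]

\begin{proposition}\label{prop:bounds}
The polynomial $C(\bd)$ is nondecreasing in each entry of $\bd$, and $C(l,\bc)\to E$ as $l\to\infty$. Moreover,
\[
P_{|\bd|}\le C(\bd)\le E,\qquad C(L,\bc)\le C(L,1^{|\bc|})\le(3/2)^{|\bc|}P_{L+|\bc|}\quad(L\ge0).
\]
\end{proposition}
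\begin{proof}
Monotonicity follows from \eqref{eq:L}. We prove the limit by induction on the length of $\bc$; the empty case was just treated. The difference $C(j,l,\bc)-C(l+j,\bc)$ is a sum of $j$ expressions \eqref{eq:T}. As $l\to\infty$, the numbers $\alpha$ in them stay bounded, $\cB(\alpha,\beta)\to0$, and the factors $C$ converge by induction. So this difference tends to zero. This proves the limit, and hence $C(\bd)\le E$.

Theorem~\ref{thm:A} gives $C(j+l,\bc)\le C(j,l,\bc)$. This yields $P_{|\bd|}\le C(\bd)$ and $C(L,\bc)\le C(L,1^{|\bc|})$. Finally, compare \eqref{eq:T} for $j=1$ with \eqref{eq:L}. Since $\beta-\alpha\le\frac12(2\beta+\alpha)$, we get $C(1,L,\bc)\le\frac32C(L+1,\bc)$. Iterating this gives the last inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(2)]
We have $\gamma(x+2)/\gamma(x)=1+\frac1{(x+1)(x+3)}$ and $\gamma(x)\to1/\pi$. Put $\widehat C(\bd)=C_0(\bd)/\gamma(\chi(\bd))$. At $q=0$, equation \eqref{eq:rho} becomes
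\[
\widehat C(l,\bc)-\widehat C(l-1,\bc)=\frac{[\rho(l,\bc)]_0}{\gamma(\chi(l,\bc))}\ge0 .
\]
Since $\widehat C(l,\bc)\to1$, we get $\widehat C\le1$. Write $\bd=(d_1,\bc)$ and sum over $l>d_1$ to obtain
\[
1-\widehat C(\bd)=2\sum_{I\ne\emptyset}\sum_{l>d_1}\frac{2\beta+\alpha}X\,\cB(\alpha,\beta)\,\frac{C_0(0,\bc_I)\,C_0(l-1,\bc_J)}{\gamma(\chi(l,\bc))}.
\]
By Proposition~\ref{prop:bounds} and the inequalities $C_0(l-1,\bc_J)\le C_0(l,\bc)\le\gamma(\chi(l,\bc))\le1/\pi$, the last fraction lies between $\pi C_0(\mu)^2$ and $1/\pi$. The remaining weights telescope, because
\[
\frac{2\beta+\alpha}X\,\cB(\alpha,\beta)=\cB(\alpha-1,\beta)-\cB(\alpha-1,\beta+2).
\]
Their sum over $l>d_1$ is $\frac1{\chi+1}\binom\chi{\chi(\bc_I)}^{-1}$. The factor $2$ accounts for the complements of the sets $I$.
\end{proof}

\subsection{The range $h=O(\sqrt X)$}
Fix $A>0$. The letters $K$ and $\kappa$ denote positive constants that depend only on $A$ and may change from line to line. If $\bd$ is positive, then $|\bd|\ge\chi(\bd)/3$. Apply \eqref{eq:conv} and \eqref{eq:ratio} to $E=P_m\prod_{i>m}(1+\frac b{i(i+1)})$ with $m=|\bd|$. For large $\chi(\bd)$ this gives
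\begin{equation}\label{eq:low}
C_h(\bd)\ge\kappa E_h\qquad\text{if }h\le A\sqrt{\chi(\bd)} .
\end{equation}

Now let $j,l\ge1$, let $\bc$ be positive, let $X=2j+2l+\chi(\bc)$ be large, and let $h\le A\sqrt X$. Put
\[
\omega_I=[C(j-1,\bc_I)\,C(l-1,\bc_J)]_h,\qquad\cT_{\bc}(t)=\prod_i\big(t^{2c_i+1}+(1-t)^{2c_i+1}\big).
\]
We have $\omega_I\le[E^2]_h\le4^hE_h$. Bounding the beta integrand by its maximum, we get for each value of $\alpha$
\begin{equation}\label{eq:tail}
\sum_{I:\ 2j+\chi(\bc_I)=\alpha}\cB(\alpha,\beta)\le t^{2j-1}(1-t)^{2l-1}\cT_{\bc}(t),\qquad t=\frac{\alpha-1}{X-2}.
\end{equation}
Define $w_j=\cB(2j,X-2j)P_{j-1}$ if $2j\le X^{0.65}$, and $w_j=0$ otherwise. Put $\Omega_j=[w_jE]_h$ and $\eta=\exp(-X^{0.65}/3)E_h$. If $w_{j+1}\ne0$, then
\begin{equation}\label{eq:w}
\frac{w_{j+1}}{w_j}=\frac{2(2j+1)}{j+1}\cdot\frac{q+(j+\frac12)^2}{(X-2j-1)(X-2j-2)} .
\end{equation}
Hence \eqref{eq:conv} gives
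\begin{equation}\label{eq:Omega}
\Omega_1\le\frac{KE_h}X,\qquad\Omega_{j+1}\le KX^{-0.7}\Omega_j,\qquad\Omega_{j+1}\le K\frac{j^2+h^2}{X^2}\,\Omega_j .
\end{equation}

\begin{lemma}\label{lem:main}
Consider the terms $\cB(\alpha,\beta)\omega_I$ with $\alpha\le\beta$, omitting $I=\emptyset$ if $w_j\ne0$. Their sum is at most $KX^{-0.05}\Omega_j+\eta$. The omitted term is $[w_jC(l-1,\bc)]_h\le\Omega_j$.
\end{lemma}
\begin{proof}
As in \cite[\S5.3]{YZ}, for $a\ge3$ we have $t^a+(1-t)^a\le(1-3t(1-t))^{a/3}\le e^{-at(1-t)}$. So for $t\le\frac12$, the right side of \eqref{eq:tail} is at most $e^{-(X-2)t/2}=e^{-(\alpha-1)/2}$. The terms with $\alpha>X^{0.65}$ therefore contribute at most $\eta$.

Let $\alpha\le X^{0.65}$, $\nu=|I|\ge1$ and $m=|\bc_I|\ge\nu$. Then $\alpha=2(j+m)+\nu$, and
\[
\cB(\alpha,\beta)\le(2X^{-0.35})^\nu\,\cB(2j+2m,X-2j-2m).
\]
By Proposition~\ref{prop:bounds} and \eqref{eq:Omega},
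\[
\cB(\alpha,\beta)\omega_I\le(2X^{-0.35})^\nu(3/2)^m\Omega_{j+m}\le(KX^{-1.05})^\nu\Omega_j .
\]
The sum over nonempty $I$ is at most $\big((1+KX^{-1.05})^X-1\big)\Omega_j$.
\end{proof}

Apply the lemma to the terms of \eqref{eq:L} with $\alpha\le\beta$. Then apply it, with $j$ and $l$ interchanged, to the terms with $\alpha>\beta$. For $l\ge2$ we have $\Omega_l\le KX^{-1.7}E_h$, and we obtain
\begin{equation}\label{eq:inc}
0\le[\rho(l,\bc)]_h\le KX^{-1.05}E_h,\qquad C_h(l,\bc)-C_h(l-1,\bc)\le KE_h/X .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:C}(1)]
The upper bound is in Proposition~\ref{prop:bounds}. Starting from $\bd$, increase one entry indefinitely by means of \eqref{eq:rho}. In the limit,
\[
E=\Pi\cdot C(\bd)+\rho,\qquad\Pi(q)=\prod_{i\ge0}\Big(1+\frac{4q+1}{(\chi+2i+1)(\chi+2i+3)}\Big).
\]
Here $\rho$ is the sum of the series $\rho(l,\bc)$, each multiplied by some of the factors of $\Pi$. We have $\Pi(\chi z)\to e^{2z}$ locally uniformly in $z\in\mathbb C$. In particular $\Pi(h^2)\le K$, so \eqref{eq:inc} and \eqref{eq:conv} give $0\le[\rho]_i\le K\chi^{-0.05}E_i$ for $i\le h$.

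Write $1/\Pi=\sum_a\xi_aq^a$. Cauchy's estimate gives $|\xi_a|\le K(2A^2\chi)^{-a}$, and $\xi_a\chi^a\to(-2)^a/a!$ for each $a$. Also $E_{h-a}\le(A^2\chi)^aE_h$, where $E_i=0$ for $i<0$. For fixed $a$,
\[
\frac{E_{h-a}}{\chi^aE_h}=\Big(\frac{4h^2}{\pi^2\chi}\Big)^a+o(1).
\]
By dominated convergence,
\[
\frac{C_h(\bd)}{E_h}=\sum_a\xi_a\frac{E_{h-a}}{E_h}+O(\chi^{-0.05})=\exp\Big(-\frac{8h^2}{\pi^2\chi}\Big)+o(1).
\]
The exponential is bounded below in our range, so the theorem follows.
\end{proof}

\section{The threshold for strict monotonicity}\label{sec:mono}
\subsection{Adjacent partitions}
Let $\bd\prec\bd'$ be adjacent in $\mathcal P_s^+$. If their lengths differ, prepend a zero to $\bd$. By \cite[Proposition 5.3]{YZ}, the pair then has the form
\[
\bd=(\bp,k-1,\be),\qquad\bd'=(\bp,k^n,M),
\]
where $M\ge k\ge1$, the partition $\bp$ is positive, and $\be=(e_1\le\dots\le e_n)$ has $e_1\ge k$. The case $k=1$ is that of different lengths. Following \cite{YZ}, we compare both partitions with $\bd''=(\bp,k-1,k^{n-1},M+1)$. Put
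\[
G=C_h(\bd')-C_h(\bd''),\qquad H=C_h(\bd)-C_h(\bd''),\qquad X=\chi(\bd').
\]
Theorem~\ref{thm:A} gives $G>0$. Thus $C_h(\bd)<C_h(\bd')$ if and only if $H/G<1$.

With $x_+=\max(x,0)$, define
\[
S(j,l;\bc)=2\sum_{I\sqcup J}\frac{(\beta-\alpha)_+}X\,\cB(\alpha,\beta)\,\omega_I .
\]
By \eqref{eq:T}, replacing the entries $j-1,l$ by $j,l-1$ changes $C_h$ by $S(j,l;\bc)-S(l,j;\bc)$. We call this a \emph{step of level $j$}. The number $G$ comes from a single step, with $(j,l;\bc)=(k,M+1;\bc_0)$ and $\bc_0=(\bp,k^{n-1})$.

To pass from $\bd''$ to $\bd$, raise the $n-1$ entries $k$ to $e_1,\dots,e_{n-1}$, one unit at a time, at the expense of the last entry. All these steps have $l>j\ge k+1$. Let $n_1\le n-1$ be the number of them of level $k+1$. Then at most $n_1$ steps have any given level, and
\begin{equation}\label{eq:n1}
n_1\le\frac s{k+1},\qquad X\ge2s+n_1 .
\end{equation}

\begin{proposition}\label{prop:HG}
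Consider a sequence of such pairs with $s\to\infty$ and $h\le A\sqrt s$. If $k$ is fixed, then
\[
\frac HG=\frac{2(2k+1)}{k+1}\cdot\frac{4h^2n_1}{\pi^2X^2}+o(1).
\]
If $k\to\infty$, then $\limsup H/G\le3/4$.
\end{proposition}

We treat the cases $k\le X^{0.6}$ and $k>X^{0.6}$ in the next two subsections.

\subsection{Proof of Proposition~\ref{prop:HG} for $k\le X^{0.6}$}
If $k=1$, delete the zero entry in the steps making up $H$. This replaces $X$ by $X-1$ there and does not affect the estimates below.

Let $\widetilde E=\sum_iE_i\exp(-8i^2/(\pi^2X))\,q^i$ and $\widetilde\Omega_j=[w_j\widetilde E]_h$, so that $\kappa\Omega_j\le\widetilde\Omega_j\le\Omega_j$. Lemma~\ref{lem:main} gives $S(j,l;\bc)\le K\Omega_j+2\eta$ for all $j$ and $l$. If $l\ge2$, then together with Theorem~\ref{thm:C}(1) it gives
\[
S(j,l;\bc)=(2+o(1))\widetilde\Omega_j+O(\eta).
\]
For $j\in\{k,k+1\}$ we have $\Omega_j\ge X^{-2j}E_h/4$. Since $k\log X=o(X^{0.65})$, it follows that $X^2\eta=o(\Omega_j)$ for these $j$. By \eqref{eq:Omega}, the terms $S(l,j;\bc)$ and the steps of level above $k+1$ are of smaller order. Therefore
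\[
G=(2+o(1))\widetilde\Omega_k,\qquad H=(2+o(1))\,n_1\widetilde\Omega_{k+1}.
\]
By \eqref{eq:Omega} and \eqref{eq:n1},
\[
\frac HG\le Kn_1\frac{k^2+h^2}{X^2}\le K\Big(\frac kX+\frac1k\Big),
\]
which tends to zero if $k\to\infty$. If $k$ is fixed, then $w_k$ has bounded degree, and $[\widetilde E]_{i-1}=(4h^2/\pi^2+o(X))[\widetilde E]_i$ for $i=h-O(1)$ with $i\ge0$. The stated formula now follows from \eqref{eq:w}.\qed

\subsection{Proof of Proposition~\ref{prop:HG} for $k>X^{0.6}$}
We may assume $n\ge2$, since otherwise $H=0$. Note that $n\le X^{0.4}$. Put
\[
Y=X-\chi(\bp),\qquad t_0=\frac{2k}Y<\frac1{n+1},\qquad g(t)=t^{2k}(1-t)^{Y-2k},\qquad Z=E_h\max_{[0,1/2]}g\,\cT_{\bp}.
\]
Call $(j,l;\bc)$ \emph{admissible} if $j,l\ge k$, $2j+2l+\chi(\bc)=X$, and $\bc=(\bp,\bc')$, where $\bc'$ has $n-1$ entries, all at least $k-1$. Every triple occurring in $G$ or $H$ is admissible. Call a quantity \emph{negligible} if it is $O(e^{-\delta k}Z)$ for a fixed $\delta>0$. Let $S_0=S(k,M+1;\bc_0)$.

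\smallskip\noindent\textbf{Step 1: $S_0\ge\kappa Z/X$.}
By \eqref{eq:low}, $\omega_I\ge\kappa E_h$ when $\alpha<\beta$. Also $\frac{\beta-\alpha}X\cB(\alpha,\beta)=\int_0^1(1-2t)t^{\alpha-1}(1-t)^{\beta-1}\dd t$. Summing over all $I$ and folding the integral at $\frac12$, we get
\[
S_0\ge\kappa E_h\int_0^1(1-2t)\,t^{2k-1}(1-t)^{2M+1}\cT_{\bc_0}\dd t\ge\kappa E_h\int_0^{1/2}(1-2t)^2g\,\cT_{\bp}\dd t .
\]
On $[0,\frac12]$ the function $\cT_{\bp}$ is nonincreasing, and $g$ is largest at $t_0$. So $g\cT_{\bp}$ attains its maximum at some $t_*\le t_0<\frac13$. Its logarithmic derivative is at least $-2X$. Integrating over $[t_*,t_*+1/X]$ proves the claim. In particular, a negligible quantity times a fixed power of $X$ is $o(S_0)$.

\smallskip\noindent\textbf{Step 2: localization.}
Let $(j,l;\bc)$ be admissible. Call a term of $S(j,l;\bc)$ \emph{principal} if $I$ contains no index of $\bc'$ and $t=\frac{\alpha-1}{X-2}<1.04\,t_0$. We show that the other terms have a negligible sum.

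For $\alpha<\beta$ we have $1/X\le t\le\frac12$, and the right side of \eqref{eq:tail} is at most
\[
2^nt^{2j-1}(1-t)^{Y-2j-1}\cT_{\bp}(t)\le2^{n+1}Xg(t)\cT_{\bp}(t).
\]
If $t=\lambda t_0$ with $\lambda\ge1.04$, then $g(t)\le g(t_0)e^{-2k(\lambda-1-\log\lambda)}$ and $\cT_{\bp}(t)\le\cT_{\bp}(t_0)$. If $t<1.04\,t_0$ and we keep only the sets $I$ containing an index of $\bc'$, the bound gains a factor $(t/(1-t))^{2k-1}\le0.54^{2k-1}$. Since $4^h2^nX^2=e^{o(k)}$, both contributions are negligible.

Now take $j=k$. The principal terms are then indexed by the same subsets of $\bp$ for all admissible $(k,l;\bc)$. Corresponding terms have the same $\alpha$, the same $\beta$, and the same factor $C(k-1,\bc_I)$. Their second factors belong to positive partitions with $\chi=\beta-1\ge X/2-1$. By Theorem~\ref{thm:C}(1),
\begin{equation}\label{eq:same}
S(k,l;\bc)=(1+o(1))S_0\qquad\text{for all admissible }(k,l;\bc).
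\end{equation}

\smallskip\noindent\textbf{Step 3: geometric decay.}
Put $\vartheta=\frac1{3(n-1)}$. We claim that for admissible $(j,l;\bc)$ with $l>k$,
\begin{equation}\label{eq:decay}
S(j+1,l-1;\bc)\le\vartheta\,S(j,l;\bc)+\text{negligible}.
\end{equation}
In $S(j+1,l-1;\bc)$, expand the first factor by \eqref{eq:L}. This writes it as $C(j-1,\bc_I)$ plus a sum of products, and we estimate the two parts separately. Below, $\alpha$ and $\beta$ refer to $S(j,l;\bc)$.

In the first part, only terms with $\alpha+2<\beta-2$ occur, and $C(l-2,\bc_J)\le C(l-1,\bc_J)$. So each term is at most the corresponding term of $S(j,l;\bc)$ times
\[
\frac{\cB(\alpha+2,\beta-2)}{\cB(\alpha,\beta)}=\frac{\alpha(\alpha+1)}{(\beta-1)(\beta-2)}\le1 .
\]
For principal terms this ratio is at most $(1+o(1))\big(\frac{1.04}{n-0.04}\big)^2\le\frac{0.3}{n-1}$. The other terms are negligible by Step 2.

The second part is a sum over splittings $I\sqcup U\sqcup V$ of the indices of $\bc$. Put $\alpha=2j+\chi(\bc_I)$, $a=2+\chi(\bc_U)$, $\beta'=2l-2+\chi(\bc_V)$ and $\beta=a+\beta'$. The summand is
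\[
\frac{4(\beta'-\alpha-a)_+}X\cdot\frac{2\alpha+a}{\alpha+a}\,\cB(\alpha+a,\beta')\,\cB(a,\alpha)\,
\big[C(j-1,\bc_I)\,C(0,\bc_U)\,C(l-2,\bc_V)\big]_h .
\]
We use the relations
\[
\cB(\alpha+a,\beta')\cB(a,\alpha)=\cB(\alpha,\beta)\cB(a,\beta'),\qquad
(\beta'-\alpha-a)_+\le(\beta-\alpha)_+,\qquad\frac{2\alpha+a}{\alpha+a}\le2\,\frac{2\beta'+a}\beta,
\]
and sum over $U\sqcup V=J$ by \eqref{eq:L}. The second part is then at most
\[
4\sum_{I\sqcup J}\frac{(\beta-\alpha)_+}X\,\cB(\alpha,\beta)\,\Big[C(j-1,\bc_I)\big(C(l-1,\bc_J)-C(l-2,\bc_J)\big)\Big]_h .
\]
Only terms with $\beta>X/2$ occur here. By \eqref{eq:inc} and \eqref{eq:low}, this sum is at most $(K/X)S(j,l;\bc)$. As $K/X=o(1/n)$, we obtain \eqref{eq:decay}.

\smallskip\noindent\textbf{Step 4: conclusion.}
By \eqref{eq:same} and \eqref{eq:decay}, every admissible triple satisfies
\[
S(j,l;\bc)\le(1+o(1))\vartheta^{j-k}S_0+\text{negligible}.
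\]
Since $\vartheta\le\frac13$, we conclude that
\[
G=S_0-S(M+1,k;\bc_0)\ge\big(\tfrac23-o(1)\big)S_0,\qquad
H\le\Big(\frac{(n-1)\vartheta}{1-\vartheta}+o(1)\Big)S_0\le\big(\tfrac12+o(1)\big)S_0 .
\]
This completes the proof of Proposition~\ref{prop:HG}.\qed

\subsection{Failure of monotonicity for large $h$}
\begin{proposition}\label{prop:large}
Suppose that $s\to\infty$, $h\le s+1$ and $h/\sqrt s\to\infty$. Then eventually there are $\bd\prec\bd'$ in $\mathcal P_s^+$ with $C_h(\bd)>C_h(\bd')$.
\end{proposition}
\begin{proof}
Put $\theta=h^2/s^2$ and $n=\lceil M_0/\theta\rceil$, where the constant $M_0$ is chosen at the end. Then $n=o(s)$. In this proof $K$ and $\kappa$ are absolute constants, and $s$ is large in terms of $M_0$. We consider partitions $(L,\bc)$ such that
\[
c_i\in\{1,2\},\qquad|\bc|\le2n+2,\qquad s/2\le L\le s-|\bc| .
\]
For these, \eqref{eq:T} and \eqref{eq:L} with $l=L+1$ and $j\le2$ have $X\le3s$ and $\alpha<s<\beta$. So all their terms are nonnegative.

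\smallskip\noindent\textbf{Step 1: increasing the size by one.} We show that
\begin{equation}\label{eq:box}
\Big(1+\frac b{3s^2}\Big)C(L,\bc)\le C(L+1,\bc)\le C(1,L,\bc)\le\Big(1+\frac{Kb}{s^2}\Big)C(L,\bc).
\end{equation}
The first two inequalities follow from \eqref{eq:rho} and \eqref{eq:T}. Adding \eqref{eq:T} and \eqref{eq:L} gives
\[
C(1,L,\bc)-C(L,\bc)\le6\sum_{I\sqcup J}\cB(\alpha,\beta)\,C(0,\bc_I)\,C(L,\bc_J).
\]
Let $\nu=|I|$ and $m=|\bc_I|\le2\nu$. Then $\cB(\alpha,\beta)\le(2m+\nu+1)!\,s^{-2m-\nu-2}$. By Proposition~\ref{prop:bounds},
\[
C(0,\bc_I)\le\Big(\frac32\Big)^mP_m\le\Big(\frac32\Big)^m\frac{b\,(3s^2)^m}{m!\,(m+1)!}\Big(1+\frac b{3s^2}\Big)^m .
\]
Applying \eqref{eq:rho} $m$ times gives $(1+\frac b{3s^2})^mC(L,\bc_J)\le C(L,\bc)$. Also $(2m+\nu+1)!\le3^{2m+\nu+1}m!\,(m+1)!\,\nu!$. So the term indexed by $I$ is at most $3\,\nu!\,(K/s)^\nu\,bs^{-2}C(L,\bc)$. Since $\bc$ has $o(s)$ entries, $\sum_I\nu!\,(K/s)^\nu\le2$. This proves \eqref{eq:box}.

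\smallskip\noindent\textbf{Step 2: ratios of coefficients.} Let $f=C(L,\bc)$. We show that
\begin{equation}\label{eq:fr}
[f]_{i-1}\ge\kappa h^2[f]_i\quad(i=h-1,h),\qquad[f]_{i-1}\le4h^2[f]_i\quad(1\le i\le h\le s/4).
\end{equation}
Induction on $|\bc|$, using \eqref{eq:T} and $P_{L+1}/P_L\ge0$, shows that $f=P_LQ$ for a polynomial $Q\ge0$ of degree $|\bc|$. The second inequality then follows from \eqref{eq:ratio} and \eqref{eq:conv}.

By Proposition~\ref{prop:bounds} and \eqref{eq:box}, we have $P_L\le f\le(1+Kb/s^2)^{|\bc|}P_L$. Evaluating at $q=8h^2$ gives $Q(8h^2)\le e^{K(M_0+1)}$. In the sum $[f]_i=\sum_a[Q]_a[P_L]_{i-a}$, the terms with $a>h/2$ contribute at most $[f]_i/2$. Indeed, if $h>s/4$, then $n$ is bounded and there are no such terms. If $h\le s/4$, then by \eqref{eq:ratio} their sum is at most $2^{-h/2}Q(8h^2)[P_L]_i=o([f]_i)$. For $a\le h/2$, \eqref{eq:ratio} gives $[P_L]_{i-a-1}\ge\kappa h^2[P_L]_{i-a}$. This proves the first inequality.

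\smallskip\noindent\textbf{Step 3: comparison.} For $0\le i\le n$ put
\[
\bd^{(i)}=(2^i,1^{n-i},s-n-i),\qquad\bd'=(1^{n+1},s-n-1).
\]
Then $\bd^{(n)}\prec\bd'$. Write $\bd^{(i)}=(1,L+1,\bc)$ and $\bd^{(i+1)}=(2,L,\bc)$, and let $f=C(L,\bc)$. The term $I=\emptyset$ of \eqref{eq:T}, together with $P_1\ge q^2/2$, gives
\[
C_h(\bd^{(i+1)})-C_h(\bd^{(i)})\ge\kappa s^{-4}[f]_{h-2}.
\]
By \eqref{eq:box} and \eqref{eq:fr}, $C_h(\bd^{(i)})\le[(1+Kb/s^2)^2f]_h\le Kh^{-4}[f]_{h-2}$. Hence
\[
C_h(\bd^{(n)})\ge(1+\kappa\theta^2)^nC_h(\bd^{(0)})\ge(1+\kappa M_0\theta)\,C_h(\bd^{(0)}).
\]
Now let $f=C(s-n-1,1^n)$. By \eqref{eq:box}, $C(\bd')\le(1+Kb/s^2)f$ and $C(\bd^{(0)})\ge(1+b/(3s^2))f$. It follows that
\[
C_h(\bd')\le(1+K\theta)\,C_h(\bd^{(0)}).
\]
For $h\le s/4$ this uses \eqref{eq:fr}, and for $h>s/4$ it holds because $\theta>1/16$. Choosing $M_0>K/\kappa$ gives $C_h(\bd^{(n)})>C_h(\bd')$.
\end{proof}

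\subsection{Proof of Theorem~\ref{thm:B}}
(1) Suppose that the statement fails for arbitrarily large $s$. Then there is a sequence of adjacent pairs with $H/G\ge1$. After passing to a subsequence, either $k\to\infty$ or $k$ is fixed. The first case contradicts Proposition~\ref{prop:HG}.

In the second case, \eqref{eq:n1} gives $n_1s/X^2\le(k+1)/(2k+3)^2$, since $x/(2+x)^2$ increases on $[0,2]$. Hence
\[
\frac HG\le\frac{2(2k+1)}{(2k+3)^2}\cdot\frac{4h^2}{\pi^2s}+o(1)\le\frac6{25}\cdot\frac{4h^2}{\pi^2s}+o(1)=\frac{h^2}{c_*^2s}+o(1).
\]
This is eventually less than $1$, a contradiction.

(2) Suppose that the statement fails along a sequence with $s\to\infty$. By Proposition~\ref{prop:large}, $h=O(\sqrt s)$ along it. Let $n=\lfloor s/2\rfloor$ and $\bd'=(1^n,s-n)$. Let $\bd=(2^n)$ if $s$ is even, and $\bd=(2^{n-1},3)$ if $s$ is odd. This is an adjacent pair with $k=1$, $n_1=n-1$ and $X\sim5s/2$. Proposition~\ref{prop:HG} gives
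\[
\frac HG=\frac{h^2}{c_*^2s}+o(1),
\]
which eventually exceeds $1$. Thus $C_h(\bd)>C_h(\bd')$, a contradiction.\qed

\begin{thebibliography}{99}
\bibitem{Alex} A.~Alexandrov, Cut-and-join description of generalized Brezin--Gross--Witten model, \emph{Adv. Theor. Math. Phys.} 22 (2018).
\bibitem{AN} A.~Alexandrov and P.~Norbury, Super volumes and KdV tau functions, preprint, 2024.
\bibitem{BDY} M.~Bertola, B.~Dubrovin and D.~Yang, Correlation functions of the KdV hierarchy and applications to intersection numbers over $\overline{\mathcal M}_{g,n}$, \emph{Physica D} 327 (2016), 30--57.
\bibitem{BR} M.~Bertola and G.~Ruzza, Brezin--Gross--Witten tau function and isomonodromic deformations, arXiv:1812.02116.
\bibitem{BG} E.~Br\'ezin and D.~J.~Gross, The external field problem in the large $N$ limit of QCD, \emph{Phys. Lett. B} 97 (1980).
\bibitem{CGG} N.~K.~Chidambaram, E.~Garcia-Failde and A.~Giacchetto, Relations on $\overline{\mathcal M}_{g,n}$ and the negative $r$-spin Witten conjecture, \emph{Invent. Math.} (2025).
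\bibitem{Dic} L.~A.~Dickey, \emph{Soliton Equations and Hamiltonian Systems}, 2nd ed., World Scientific, 2003.
\bibitem{DYZ} B.~Dubrovin, D.~Yang and D.~Zagier, On tau-functions for the KdV hierarchy, arXiv:1812.08488.
\bibitem{EGGGL} B.~Eynard, E.~Garcia-Failde, A.~Giacchetto, P.~Gregori and D.~Lewa\'nski, Resurgent large genus asymptotics of intersection numbers, arXiv:2309.03143.
\bibitem{GW} D.~J.~Gross and E.~Witten, Possible third-order phase transition in the large-$N$ lattice gauge theory, \emph{Phys. Rev. D} 21 (1980).
\bibitem{GNYZ} J.~Guo, P.~Norbury, D.~Yang and D.~Zagier, Combinatorics and large genus asymptotics of the Br\'ezin--Gross--Witten numbers, arXiv:2412.20388.
\bibitem{LX} K.~Liu and H.~Xu, Balancing tautological intersection numbers, arXiv:2610.39462.
\bibitem{MMS} A.~Mironov, A.~Morozov and G.~W.~Semenoff, Unitary matrix integrals in the framework of the generalized Kontsevich model, \emph{Int. J. Mod. Phys. A} 11 (1996).
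\bibitem{Nor} P.~Norbury, A new cohomology class on the moduli space of curves, arXiv:1712.03662.
\bibitem{Sch} J.~Schmitt, Extremal descendant integrals on moduli spaces of curves: An inequality discovered and proved in collaboration with AI, arXiv:2512.14575.
\bibitem{XZ} D.~Xiong and J.~Zhou, On emergent geometry of the generalized BGW theory, arXiv:2611.01507.
\bibitem{YZ} C.~Yang and X.~Zhang, Concavity of normalized generalized Br\'ezin--Gross--Witten correlators and its applications, arXiv:2611.06675.
\end{thebibliography}
\end{document}
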